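\documentclass{amsart}
\usepackage{amssymb}
\usepackage[top=1.2in, bottom=1.2in, left=1.2in, right=1.2in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\def\on{\operatorname}
\def\Hom{\on{Hom}}
\def\Ext{\on{Ext}}
\def\End{\on{End}}
\def\Pic{\on{Pic}}
\def\Cl{\on{Cl}}
\def\Spec{\on{Spec}}
\def\coker{\on{coker}}
\def\depth{\on{depth}}
\def\len{\on{length}}
\def\tExt{\widehat{\on{Ext}}{}}
\def\cO{\mathcal O}
\def\fm{\mathfrak m}
\def\fp{\mathfrak p}
\def\a{\alpha}
\def\b{\beta}
\def\la{\langle}
\def\ra{\rangle}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\bP}{\mathbb P}

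\begin{document}
\begin{abstract}
We prove a sharp inequality for the Euler pairing on maximal Cohen-Macaulay modules over a three-dimensional hypersurface, in any characteristic. It identifies the non-free modules of rank one with facets of a Voronoi cell, and it gives an optimal bound for their number over any hypersurface that is regular in codimension two. For instance, a smooth surface in $\bP^3$ of Picard number $\rho$ has at most $2^\rho-2$ determinantal representations. The same method gives a quantitative form of Standard Conjecture $D$ for matrix factorizations in four variables.
\end{abstract}

\title{The Euler lattice of a hypersurface and its Cohen-Macaulay modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Brown and Walker \cite{BW} proved the non-commutative Standard Conjecture $D$ of Marcolli-Tabuada \cite{MT} for matrix factorizations of an isolated singularity in characteristic $0$. Their theorem makes the numerical Grothendieck group of such a singularity a Euclidean lattice. In this paper we show, for three-dimensional hypersurfaces, how the geometry of this lattice controls the matrix factorizations themselves.

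We begin with the background needed to state the results.

\subsection{Positivity of the Euler pairing}

A \emph{hypersurface} is a ring $R=Q/(f)$, where $(Q,\fm)$ is a regular local ring and $0\ne f\in\fm$. Mixed characteristic is allowed. Maximal Cohen-Macaulay (MCM) $R$-modules are the cokernels of matrix factorizations of $f$. The latter form a differential $\Z/2$-graded category $mf(Q,f)$, whose Euler pairing we denote by $\chi$.

\begin{thm}[{\cite[Sections 3, 6 and 7]{BW}}]\label{thmBW}
Let $Q=\C[[x_1,\dots,x_n]]$, and assume $R$ has an isolated singularity. Every $\xi\in K_0(mf(Q,f))$ satisfies $\chi(\xi,\xi)\ge0$, with equality exactly when the Chern character $ch(\xi)$ vanishes in Hochschild homology.
\end{thm}

The proof uses the polarization on the cohomology of the Milnor fiber. It leaves two questions open. Which vectors of the lattice are classes of MCM modules of a given rank? And how large must $\chi(\xi,\xi)$ be, given $ch(\xi)$?

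\subsection{Earlier work in dimension three}

Suppose $\dim R=3$, and let $U$ be the punctured spectrum of $R$. We call a finitely generated module a \emph{bundle} if it is locally free of constant rank on $U$. A bundle $M$ has a determinant $c_1(M)\in\Pic(U)$. For $\a\in\Pic(U)$, we write $\cO(\a)$ for its module of sections over $U$. When the singularity is isolated, $\Pic(U)$ is the class group $\Cl(R)$, and every MCM module is a bundle.

The formula
$$
\la\a,\b\ra:=\chi(\cO(\a),\cO(\b))
$$
defines a symmetric bilinear form on $\Pic(U)$ (Proposition \ref{bilinear}); it is a version of Hochster's theta pairing. Dao \cite{Dao} used that pairing to prove that $\Pic(U)$ is torsion-free. For isolated singularities admitting a desingularization, Dao-Kurano \cite{DK1,DK2} proved that the form is positive definite and that there are finitely many MCM modules of rank one. They also proved that MCM modules of any fixed rank lie in finitely many numerical classes, by studying the Cohen-Macaulay cone of Chan-Kurano \cite{CK}. We know of no earlier bound on these numbers that depends only on the ranks of the module and of the class group.

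\subsection{Main theorem}

\begin{thm}\label{main}
Let $R$ be a three-dimensional hypersurface, and let $M$ be an MCM bundle of rank $r\ge1$. For every $\b\in\Pic(U)$,
\begin{itemize}
\item $\la c_1(M),\b\ra\le r\la\b,\b\ra$, and
\item equality holds if and only if $\b=0$ or $M\cong\cO(\b)^r$.
\end{itemize}
\end{thm}

The case $M=R$ says that the form is positive definite. In general, the theorem says that $c_1(M)/2r$ lies in the Voronoi cell of the lattice, that is, it is at least as close to $0$ as to any other lattice point. It lies on the boundary only when $M$ is a sum of copies of one non-free module of rank one. In particular, each non-free MCM bundle of rank one defines a facet of the Voronoi cell, and no MCM bundle other than its direct powers has the same slope $c_1/r$.

The proof has three steps.
\begin{enumerate}
\item The Euler pairing of two bundles depends only on their determinants (Proposition \ref{bilinear}).
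\item If $N$ and $X$ are bundles of depth at least $2$ and $\Hom_R(N,X)$ is MCM, then the odd Tate cohomology of $(N,X)$ vanishes. So $\chi(N,X)$ is the length of a single module, and this module has an explicit quotient (Lemma \ref{vanishing}).
\item We write $M=\Hom_R(N,X)$, with $N=\cO(-\b)$ and $X=\Hom_R(\cO(\b),M)$.
\end{enumerate}

\begin{rem}
The ideas behind step (1), and behind the vanishing in step (2), are due to Dao \cite{Dao}, who applied them to $\Hom_R(N,N)$; see also \cite{DK1}. We include proofs for completeness. The new points are the twist in step (3), the analysis of equality, and the consequences below.
\end{rem}

\subsection{Applications}

The first application is a count.

\begin{thm}\label{count}
Let $R$ be a hypersurface.
\begin{enumerate}
\item Suppose $\dim R=3$ and $\Pic(U)\cong\Z^\rho$. Then MCM bundles of rank $r\ge 1$ have at most $(2r)^\rho+2^\rho-1$ different determinants.
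\item Suppose $R$ has any dimension and is regular in codimension $2$. If two MCM modules of rank one have the same class in $\Cl(R)/2\Cl(R)$, then they are isomorphic or dual to each other. Hence, if $\Cl(R)/2\Cl(R)$ has order $2^\rho$, there are at most $2(2^\rho-1)$ non-free MCM modules of rank one, up to isomorphism.
\end{enumerate}
\end{thm}

The bound in (2) is attained for every $\rho$ (Example \ref{sharp}).

A \emph{determinantal representation} of a homogeneous polynomial $f$ is a homogeneous square matrix of size at least $2$, without unit entries, whose determinant is $f$. We identify two of these if their graded cokernels are isomorphic up to a shift; see \cite{Beauville} for background.

\begin{cor}\label{surfaces}
A smooth surface in $\bP^3$ over an algebraically closed field, of Picard number $\rho$, has at most $2^\rho-2$ determinantal representations.
\end{cor}

The second application makes Theorem \ref{thmBW} quantitative in four variables. Write $J_f=Q/(\partial_1f,\dots,\partial_4f)$ for the Jacobian ring; the Chern character takes its values there.

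\begin{thm}\label{effective}
Let $Q=\C[[x_1,\dots,x_4]]$, and assume $R$ has an isolated singularity. Let $\xi\in K_0(mf(Q,f))$ have determinant $\a\in\Cl(R)$. Then:
\begin{enumerate}
\item $\chi(\xi,\xi)\ge\dim_\C\big(J_f\cdot ch(\xi)\big)$.
\item Equality holds in \textup{(1)} if and only if $\cO(\a)$ is MCM.
\item $\xi$ is numerically equivalent to a factorization of $f$ by matrices of size at most $2\sqrt{\chi(\xi,\xi)}$.
\end{enumerate}
\end{thm}

\begin{rem}
These results fall short of the central problems in this area. We prove no new case of Conjecture $D$ for algebraic varieties. We also do not know whether Theorem \ref{effective}(1) holds in more than four variables, since our argument needs the relevant classes to be represented by line bundles.
\end{rem}

\section{Background}

Modules are finitely generated, and $M^*=\Hom_R(M,R)$. The dual of an MCM module is MCM, because $R$ is Gorenstein.

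\subsection{Tate cohomology}\label{tate}

Let $\tExt^i(N,X)$ denote the morphisms from $N$ to $X[i]$ in $D^b(R)/\on{Perf}(R)$. These modules are $2$-periodic in $i$, have long exact sequences in both variables, and commute with localization and completion. They vanish when either variable has finite projective dimension. So they have finite length when $N$ is a bundle, and in that case
$$
\chi(N,X)=\len\tExt^0(N,X)-\len\tExt^1(N,X)
$$
is additive on short exact sequences.

We use the following facts. The first four are in \cite{Buchweitz}, and the last is \cite[Proposition 5.12]{AB}.
\begin{enumerate}
\item[(T1)] If $E$ is MCM, then $\tExt^1(E,X)=\Ext^1_R(E,X)$, and $\tExt^0(E,X)$ is the cokernel of $E^*\otimes X\to\Hom_R(E,X)$.
\item[(T2)] If $E=\coker(A)$ for a matrix factorization $(A,B)$ of size $s$, then $\tExt^*(E,X)$ is the cohomology of the periodic complex with terms $X^s$ and maps $A^t,B^t$. Also, $\tExt^*(E,E)$ is the cohomology of the endomorphism complex of $(A,B)$ in $mf(Q,f)$.
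\item[(T3)] Every module $N$ fits in an exact sequence $0\to P\to E\to N\to0$, with $E$ MCM and $P$ of finite projective dimension.
\item[(T4)] If $\dim R=3$ and $N,X$ are bundles, then $\tExt^i(N,X)$ and $\tExt^{2-i}(X,N)$ are Matlis dual. In particular, $\chi(N,X)=\chi(X,N)$.
\item[(T5)] If $\tExt^*(N,X)=0$, then $N$ or $X$ has finite projective dimension.
\end{enumerate}

\subsection{Modules of depth two}\label{depthtwo}

Let $\dim R=3$. A module of depth at least $2$ equals its module of sections over $U$, so it is determined by its restriction to $U$. If $\depth X\ge2$, then $\depth\Hom_R(N,X)\ge2$ for every $N$. In particular, $\cO(\a)$ is the double dual of any module extending $\a$. It has depth at least $2$, and $\cO(\a)^*\cong\cO(-\a)$.

\subsection{The residue formula}\label{residue}

In the setting of Theorem \ref{effective}, we have $K_0(mf(Q,f))=G_0(R)/\Z[R]$. The ring $J_f$ carries the Grothendieck residue $\on{Res}:J_f\to\C$, and the pairing $(g,h)\mapsto\on{Res}(gh)$ is perfect.

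Let $E$ be an MCM module, and let $\delta$ be the odd operator of a corresponding matrix factorization. By \cite{PV}, up to a universal sign,
$$
ch(E)=\on{str}(\partial_1\delta\,\partial_2\delta\,\partial_3\delta\,\partial_4\delta)\in J_f.
$$
The Kapustin-Li trace on the algebra $\tExt^0(E,E)$ is
$$
\tau(\phi)=\on{Res}\big(\on{str}(\phi\,\partial_1\delta\,\partial_2\delta\,\partial_3\delta\,\partial_4\delta)\big),
$$
and the pairing $(\phi,\psi)\mapsto\tau(\phi\psi)$ on this algebra is perfect \cite{Murfet,DM}. It follows from the two formulas that
\begin{equation}\label{trace}
\tau(g\cdot\on{id})=\pm\on{Res}(g\cdot ch(E))\qquad\text{for } g\in Q.
\end{equation}

\section{Reduction to line bundles}

In this section and the next, $\dim R=3$.

\begin{lem}\label{curves}
If $N$ is a bundle and $\dim X\le1$, then $\chi(N,X)=0$.
\end{lem}

\begin{proof}
We may assume $R$ is complete. Passing to a high even syzygy, we may also assume $N=\coker(A)$ for a matrix factorization $(A,B)$ of size $s$. Let $r$ be the rank of $N$.

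The determinant of $A$ divides $f^s$. At each minimal prime $\fp$ of $(f)$, its order is $\len N_\fp=r\cdot\on{ord}_\fp(f)$. Hence $\det A$ is a unit times $f^r$. Since $B=fA^{-1}$, Jacobi's formula for the minors of an inverse gives an equality of ideals of minors
\begin{equation}\label{minors}
I_r(B)=I_{s-r}(A).
\end{equation}

If $X$ has finite length, the two terms of the periodic complex in (T2) have equal length, so $\chi(N,X)=0$. By additivity, it remains to treat $X=R/\fp$ of dimension one. We may replace $R/\fp$ by its normalization $V$, a discrete valuation ring that differs from it by a module of finite length.

Since $N_\fp$ is free of rank $r$, the periodic complex is exact over the fraction field of $V$, where $A$ and $B$ have ranks $s-r$ and $r$. Its two cohomology modules over $V$ are therefore the torsion submodules of $\coker(A^t)$ and $\coker(B^t)$. Their lengths are the valuations of $I_{s-r}(A)V$ and $I_r(B)V$, which agree by \eqref{minors}.
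\end{proof}

\begin{prop}\label{bilinear}
The pairing $\la-,-\ra$ on $\Pic(U)$ is symmetric and bilinear, and
$$
\chi(N,X)=\la c_1(N),c_1(X)\ra
$$
for all bundles $N$ and $X$.
\end{prop}

\begin{proof}
Let $r$ be the rank of $X$. The module $X$ becomes free over the total ring of fractions of $R$. So there is a map $\phi:R^r\to X$ that is an isomorphism at every minimal prime. As $R$ has no embedded primes, both $\phi$ and $\Lambda^r\phi:R\to\Lambda^rX$ are injective.

At each prime of height one, $X$ is free, and the cokernels of these two maps have the same finite length \cite[Lemma A.2.6]{Fulton}. Thus
$$
[X]-r[R]\equiv[\Lambda^rX]-[R]
$$
in $G_0(R)$, modulo classes of modules of dimension at most one. The map $\Lambda^rX\to\cO(c_1(X))$ has kernel and cokernel of finite length. Lemma \ref{curves} now gives
$$
\chi(N,X)=\chi(N,\cO(c_1(X))).
$$
Taking $X=\cO(\a)\oplus\cO(\b)$ shows that $\chi(N,\cO(-))$ is additive on $\Pic(U)$. The remaining assertions follow from the symmetry in (T4).
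\end{proof}

\section{Proof of the main theorem}

\begin{lem}\label{vanishing}
Let $N$ and $X$ be bundles of depth at least $2$ such that $\Hom_R(N,X)$ is MCM. Then:
\begin{enumerate}
\item $\Ext^1_R(N,X)=0$ and $\tExt^1(N,X)=0$.
\item There is a surjection $\tExt^0(N,X)\to\Ext^1_R(N,R)\otimes X$.
\item $N$ is MCM if and only if $\Ext^1_R(N,R)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
An exact sequence $0\to N'\to R^a\to N\to0$ gives exact sequences
$$
0\to\Hom_R(N,X)\to X^a\to C\to0,
$$
$$
0\to C\to\Hom_R(N',X)\to\Ext^1_R(N,X)\to0.
$$
The depth lemma, applied to the first, gives $\depth C\ge2$. Applied to the second, it shows that $\Ext^1_R(N,X)$ has no nonzero submodule of finite length. But this module has finite length, because $N$ is a bundle. So it is zero.

Now take $0\to P\to E\to N\to0$ as in (T3). Since $\depth N\ge2$, the module $P$ is MCM. It has finite projective dimension, so it is free. We have $\tExt^*(N,X)=\tExt^*(E,X)$. The exact sequence
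$$
\Hom_R(E,X)\to P^*\otimes X\to\Ext^1_R(N,X)\to\Ext^1_R(E,X)\to0
$$
shows that $\Ext^1_R(E,X)=0$, which with (T1) proves (1). It also shows that its first map is onto. Dividing the source and target of that map by the images of $E^*\otimes X$, we get a surjection from $\tExt^0(E,X)$ onto
$$
\coker(E^*\to P^*)\otimes X=\Ext^1_R(N,R)\otimes X.
$$
This proves (2).

If $\Ext^1_R(N,R)=0$, then the sequence $0\to P\to E\to N\to 0$ splits, so $N$ is MCM. The converse holds because $R$ is Gorenstein.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Set
$$
N=\cO(-\b)\quad\text{and}\quad X=\Hom_R(\cO(\b),M).
$$
These are nonzero bundles of depth at least $2$, and $c_1(X)=c_1(M)-r\b$. The modules $\Hom_R(N,X)$ and $M$ agree on $U$, so they are isomorphic by Section \ref{depthtwo}. Proposition \ref{bilinear} and Lemma \ref{vanishing} therefore give
\begin{equation}\label{defect}
r\la\b,\b\ra-\la c_1(M),\b\ra=\chi(N,X)=\len\tExt^0(N,X).
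\end{equation}
This proves the inequality. The left side is clearly zero if $\b=0$ or $M\cong\cO(\b)^r$.

Conversely, suppose \eqref{defect} is zero. By Lemma \ref{vanishing}(2) and Nakayama's Lemma, $\Ext^1_R(N,R)=0$. Hence $N$ and $N^*=\cO(\b)$ are MCM. Moreover $\tExt^*(N,X)=0$, so by (T5) one of $N$ and $X$ has finite projective dimension. If $N$ does, then it is free and $\b=0$.

Otherwise $X$ has finite projective dimension. Since $\depth X\ge2$, its minimal free resolution has the form
$$
0\to R^a\xrightarrow{\ \phi\ }R^b\to X\to0,
$$
where $\phi$ has entries in $\fm$ and $b-a=r$. Apply $\Hom_R(N,-)$. Since $\Ext^1_R(N,R)=0$, we obtain an exact sequence
$$
0\to\cO(\b)^a\xrightarrow{\ \phi\ }\cO(\b)^b\to M\to0.
$$
As $M$ is MCM, this sequence stays exact modulo a system of parameters $\mathbf x$. But $\phi$ annihilates the socle of the finite length module $(\cO(\b)/\mathbf x\,\cO(\b))^a$. So $a=0$, and $M\cong\cO(\b)^r$.
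\end{proof}

\section{Counting Cohen-Macaulay modules}

The next lemma is the analogue for modules of the classical argument, due to Minkowski and Voronoi, that bounds the number of facets of a Voronoi cell; see \cite{CS}.

\begin{lem}\label{congruence}
Let $\dim R=3$, and let $M_1,M_2$ be MCM bundles of rank $r\ge1$ such that $c_1(M_1)-c_1(M_2)=2r\b$ with $\b\ne0$. Then $M_1\cong\cO(\b)^r$ and $M_2\cong\cO(-\b)^r$.
\end{lem}

\begin{proof}
Theorem \ref{main} gives
$$
\la c_1(M_1),\b\ra\le r\la\b,\b\ra\quad\text{and}\quad\la c_1(M_2),-\b\ra\le r\la\b,\b\ra.
$$
The left sides add up to $2r\la\b,\b\ra$, so both are equalities. Now use the second part of Theorem \ref{main}.
\end{proof}

To pass to higher dimensions, we use a standard lifting argument.

\begin{lem}\label{lifting}
Let $M_1,M_2$ be MCM modules over a hypersurface $R$, and let $x\in\fm$ be a non-zero-divisor on $R$. Suppose $M_1/xM_1\cong M_2/xM_2$ and $\Ext^1_{R/x}(M_1/xM_1,M_2/xM_2)=0$. Then $M_1\cong M_2$ and $\Ext^1_R(M_1,M_2)=0$.
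\end{lem}

\begin{proof}
The element $x$ is regular on both modules. The second hypothesis thus says that $\Ext^1_R(M_1,M_2/xM_2)=0$. So $x$ acts surjectively on $\Ext^1_R(M_1,M_2)$, which vanishes by Nakayama's Lemma. It follows that the given isomorphism lifts to a map $M_1\to M_2$, and this map is onto. Its kernel $K$ satisfies $K/xK=0$, because $x$ is regular on $M_2$. So $K=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
(1) Lemma \ref{congruence} with $r=1$ shows that each class in $\Pic(U)/2\Pic(U)$ contains at most one pair $\pm\b$ with $\cO(\b)$ MCM. The zero class contains only $\b=0$. So there are at most $2^\rho-1$ such pairs with $\b\ne0$.

For general $r$, the same lemma shows that each of the $(2r)^\rho$ classes modulo $2r$ contains at most one determinant, unless it contains exactly the two determinants $\pm r\b$ for one of these pairs. The bound follows.

(2) Let $n=\dim R$. We may assume $n\ge3$, since otherwise $R$ is regular. Let $M_1,M_2$ be MCM of rank one, and suppose their classes differ by twice the class of a rank one reflexive module $L$. All three modules are locally free outside a closed set $W\subseteq\Spec R$ of dimension at most $n-3$, and there $M_1\cong M_2\otimes L^{\otimes2}$.

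By prime avoidance, choose part of a regular system of parameters $x_1,\dots,x_{n-3}$ of $Q$ that is an $R$-regular sequence and whose zero locus meets $W$ in at most the closed point. Then $R'=R/(x_1,\dots,x_{n-3})$ is a three-dimensional hypersurface. The modules $M_i'=M_i\otimes R'$ are MCM bundles of rank one whose determinants are congruent modulo $2$. By Lemma \ref{congruence}, $M_1'$ is isomorphic to $M_2'$ or to $(M_2')^*\cong M_2^*\otimes R'$.

After replacing $M_2$ by $M_2^*$ if necessary, we have $M_1'\cong M_2'$. Then $\Hom_{R'}(M_1',M_2')\cong R'$, so $\Ext^1_{R'}(M_1',M_2')=0$ by Lemma \ref{vanishing}(1). Applying Lemma \ref{lifting} $n-3$ times gives $M_1\cong M_2$.

Thus each nonzero element of $\Cl(R)/2\Cl(R)$ accounts for at most two MCM modules of rank one, and the zero element accounts only for $R$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{surfaces}]
Let $S$ be the surface, $H$ its hyperplane class, and $R$ the local ring at the vertex of its cone. Then $\Cl(R)=\Pic(S)/\Z H$ is finitely generated of rank $\rho-1$. It is free, since it carries a positive definite form.

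The cokernel of a determinantal representation is a non-free graded MCM module of rank one. It is determined up to a shift by its class in $\Pic(S)/\Z H$. By Theorem \ref{count}(2), there are at most $2(2^{\rho-1}-1)$ such classes.
\end{proof}

\begin{ex}\label{sharp}
Let $\rho\ge1$, and let $g_0,\dots,g_\rho\in\C[x,y]$ be pairwise non-proportional linear forms. Let $R$ be the local ring at the origin of
$$
\C[x,y,u,v]/(uv-g_0\cdots g_\rho).
$$
The singularity is isolated. Inverting $u$ shows that $\Cl(R)=\Z^{\rho+1}/\Z(1,\dots,1)$, generated by the primes $(u,g_i)$.

For each proper nonempty subset $I\subseteq\{0,\dots,\rho\}$, the ideal $(u,\prod_{i\in I}g_i)$ comes from a $2\times2$ matrix factorization, so it is MCM. These ideals give $2(2^\rho-1)$ distinct nonzero classes, and so Theorem \ref{count}(2) is sharp. When $\rho=1$, direct sums of modules of rank one give $2r+1$ determinants in rank $r$. This attains the bound of Theorem \ref{count}(1) for every $r$.
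\end{ex}

\begin{ex}
A smooth cubic surface has Picard number $7$. Its $27$ lines, $27$ pencils of conics and $72$ nets of twisted cubics give $126=2^7-2$ determinantal representations. So Corollary \ref{surfaces} is attained here as well, and it shows that this classical list is complete.
\end{ex}

\section{A quantitative form of Conjecture $D$}

\begin{proof}[Proof of Theorem \ref{effective}]
Set $L=\cO(\a)$, and choose an MCM module $E$ mapping onto $L$ as in (T3). Every class in $K_0(mf(Q,f))$ is a difference of classes of bundles. So Proposition \ref{bilinear} shows that $\xi$ is numerically equivalent to $[L]=[E]$. By Theorem \ref{thmBW}, $ch(\xi)=ch(E)$.

Put $T=\tExt^0(E,E)=\tExt^0(L,L)$. Since $\Hom_R(L,L)=R$, Lemma \ref{vanishing} applies with $N=X=L$. It gives
\begin{equation}\label{rigid}
\tExt^1(E,E)=0\quad\text{and}\quad\chi(\xi,\xi)=\dim_\C T.
\end{equation}

Let $T_0=Q\cdot\on{id}\subseteq T$. By \eqref{trace} and the perfectness of the residue pairing, an element $g\in Q$ annihilates $ch(E)$ if and only if $\tau(gh\cdot\on{id})=0$ for all $h\in Q$. Hence
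$$
J_f\cdot ch(E)\cong T_0/(T_0\cap T_0^\perp),
$$
where the orthogonal complement is taken in $T$. Together with \eqref{rigid}, this proves (1). Since the pairing on $T$ is perfect, it also shows that equality holds in (1) if and only if $T=T_0$.

If $L$ is MCM, then $T$ is a quotient of $\Hom_R(L,L)=R\cdot\on{id}$ by (T1), so $T=T_0$. If $L$ is not MCM, then $\Ext^1_R(L,R)\ne0$ and $L$ needs at least two generators. By Lemma \ref{vanishing}(2), $T$ maps onto $\Ext^1_R(L,R)\otimes L$, which is not cyclic. So $T\ne T_0$. This proves (2).

For (3), remove the free summands of $E$. What remains comes from a matrix factorization of some size $s\ge 0$ with entries in $\fm$. Its endomorphism complex $F$ is free of rank $4s^2$ over $Q$, and the differential of $F$ vanishes modulo $\fm$. By (T2) and \eqref{rigid}, the total cohomology of $F$ has length $\chi(\xi,\xi)$.

Now reduce $F$ modulo $x_1,\dots,x_4$ in turn. At each step the variable is a non-zero-divisor on the complex, so the long exact sequence shows that the total length of the cohomology at most doubles. Therefore
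$$
4s^2=\dim_\C H^*(F/\fm F)\le16\,\chi(\xi,\xi).\qedhere
$$
\end{proof}

\begin{rem}
The bound in Theorem \ref{effective}(3) is sharp. For $f=uv-xy$, the lattice is $\Z$ with the form $a\mapsto a^2$. Every matrix factorization with entries in $\fm$ is a sum of copies of the two $2\times2$ factorizations, whose classes are $\pm1$. So the class $a$ requires matrices of size $2|a|$.
\end{rem}

\end{document}
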